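\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[A short proof of strong convergence]{A short proof of strong convergence for free products of finite groups}
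\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri and Jezernik proved that uniformly random permutation representations of a free product of finite groups, with the constants removed, converge strongly to the regular representation. We give a short, self-contained proof. After conditioning on the number of orbits of each kind in each factor, expected traces become exact rational functions, so no asymptotic expansion is needed. Their leading terms vanish outside an explicit set of group elements, and a commutator identity shows that this set can be discarded. The proof also gives a polynomial rate for the upper bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral gaps of random graphs}

A regular graph expands well when the nontrivial eigenvalues of its adjacency operator are small. Friedman \cite{Fri08} proved that the graph defined by $d$ independent uniform permutations of $[N]=\{1,\dots,N\}$ is asymptotically optimal in this respect: with high probability, its nontrivial eigenvalues are at most $2\sqrt{2d-1}+o(1)$ in absolute value. This is one instance of a statement about a whole group algebra.

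Let $\Gamma$ be a finitely generated group with left regular representation $\lambda$. Choose $\phi_N\in\hom(\Gamma,\Sym(N))$ uniformly at random and put $\pi_N=\std\circ\,\phi_N$, where $\std$ is the action of $\Sym(N)$ on $\1^\perp\subset\C^N$. Thus $\Tr\pi_N(\gamma)=\fix\phi_N(\gamma)-1$, where $\fix$ counts fixed points. One says that $\pi_N$ \emph{converges strongly} to $\lambda$ if
\[
\norm{\pi_N(x)}\to\norm{\lambda(x)}\quad\text{in probability, for every }x\in\C[\Gamma].
\]
Bordenave and Collins \cite{BC19} established this for free groups.

\subsection{The polynomial method}

Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} found a much shorter argument for free groups. There, expected traces are rational functions of $1/N$, and Markov's inequality for polynomials turns knowledge of their first Taylor coefficients into norm bounds. Magee, Puder and van Handel \cite{MPvH} showed that an effective asymptotic expansion can stand in for rationality, and used this for surface groups.

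Torsion destroys rationality, since a uniformly random involution already has about $\sqrt N$ fixed points. This difficulty is absent from the models in which fixed points are forbidden. Such models were treated in \cite{BC19} for involutions, and by Shen and Wu \cite{SW} for a pair of permutations of orders $2$ and $3$.

\subsection{Random actions of free products}

From now on, $G_1,\dots,G_m$ are finite groups with $m\ge2$, and
\[
\Gamma=G_1*\cdots*G_m,\qquad \mu=\lcm(|G_1|,\dots,|G_m|).
\]
Our purpose is to reprove the following result.

\begin{theorem}[Barbieri--Jezernik {\cite[Theorem 1.1]{BJ}}]\label{thm:main}
The random representations $\pi_N$ of $\Gamma$ converge strongly to $\lambda$.
\end{theorem}

The proof in \cite{BJ}, the only earlier one we know, expands expected traces to all orders in $N^{-1/\mu}$ with effective error terms. This requires a quantitative version of M\"uller's saddle point analysis \cite{Mul}, which is then carried through the covering space theory of Puder and Zimhoni \cite{PZ}. The leading coefficients are controlled by the rapid decay property and the positivization trick of Magee and de la Salle \cite{MdlS}, and the lower bound comes from uniqueness of the trace.

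We use none of these tools, nor the theorem for free groups. Beyond textbook facts, we quote only the inequalities of Markov and Hoeffding. The upper bound comes out in the following form.

\begin{theorem}[tail bound]\label{thm:tail}
Let $A=10\mu+26$. For every $x\in\C[\Gamma]$ there is a constant $C$ such that, for all $0<\epsilon\le1$ and $N\ge2$,
\[
\P\big[\norm{\pi_N(x)}>(1+\epsilon)\norm{\lambda(x)}\big]\le C(\epsilon^{-2}\log N)^A N^{-1/\mu}.
\]
\end{theorem}

Up to the power of $\log N$, this is the rate obtained in \cite{BJ}. The exponent $1/\mu$ can also be replaced by $1/6$; see Remark~\ref{rem:sixth}.

\subsection{Methods}

The starting point is visible in the smallest case.

\begin{example*}
Let $\Gamma=\langle g_1\rangle*\langle g_2\rangle=C_2*C_2$, and condition on $\phi_N(g_i)$ having $n_i$ fixed points. A point is fixed by $g_1g_2$ when both involutions fix it, or when both swap it with the same partner. So the expected number of such points is
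\[
\frac{n_1n_2}{N}+\frac{(N-n_1)(N-n_2)}{N(N-1)}.
\]
This is rational in $N,n_1,n_2$. Fractional powers appear only when one averages over $n_i\approx\sqrt N$, and we will never take that average.
\end{example*}

\subsubsection*{Orbit types}
Let $\Hcal_i$ be a set of representatives for the conjugacy classes of nontrivial subgroups of $G_i$, and let $\Hcal$ be the disjoint union of the $\Hcal_i$. For $H\in\Hcal_i$, let $n_H$ be the number of $G_i$-orbits in $[N]$ that are isomorphic to $G_i/H$. We call $\n=(n_H)_{H\in\Hcal}$ the \emph{type} of $\phi_N$, and write $\E_{N,\n}$ for expectation conditioned on it. A vector of non-negative integers is a type in degree $N$ exactly when
\begin{equation}\label{eq:type}
N-\sum_{H\in\Hcal_i}[G_i:H]\,n_H\quad\text{is a non-negative multiple of $|G_i|$ for each $i$}.
\end{equation}
A type is \emph{typical} if $n_H\le3N^{1/|H|}$ for all $H\in\Hcal$.

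\begin{lemma}\label{lem:typical}
The type of $\phi_N$ is typical with probability $1-O(1/N)$.
\end{lemma}

\subsubsection*{Exceptional elements}
A \emph{letter} is a nontrivial element of a factor $G_i$. Each $\gamma\in\Gamma$ is given by a unique reduced word, in which adjacent letters lie in different factors. We write $|\gamma|$ for its length and $B_R$ for the finite set $\{\gamma:|\gamma|\le R\}$. A product $a_1\cdots a_k$ is \emph{reduced} if its length is $|a_1|+\dots+|a_k|$.

Strip pairs of mutually inverse letters from the two ends of $\gamma$ for as long as possible. If the remaining word has two end letters in the same factor, conjugate it by its first letter, which merges the two. This writes $\gamma$ as a reduced product of three terms,
\begin{equation}\label{eq:core}
\gamma=a\cdot(cwc^{-1})\cdot a^{-1},\qquad |c|\le1,\quad |w|\le|\gamma|,
\end{equation}
where either $|w|\le1$ or the end letters of $w$ lie in different factors. We call $w$ the \emph{core} of $\gamma$. We say that $\gamma$ is \emph{exceptional} if its core is a reduced product of one of the forms
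\begin{equation}\label{eq:forms}
u^d\quad(u\ne1,\ d\ge2),\qquad\qquad u_1f_1u_1^{-1}\,u_2f_2u_2^{-1}\quad(|f_1|,|f_2|\le1).
\end{equation}
The second form covers all cores of length at most $1$. Let $\Ecal$ be the set of exceptional elements.

\subsubsection*{Two estimates}
For $z\in\C[\Gamma]$, let $z(\gamma)$ be the coefficient of $\gamma$, and let $\norm z_1$ and $\norm z_2$ be the $\ell^1$ and $\ell^2$ norms of the coefficients. Let $\norm z_*\le\norm z_1$ be the supremum of $\norm{\pi(z)}$ over all unitary representations $\pi$. For a function $h$ we write $\norm h_I=\sup_I|h|$. The constant $C$ may change from line to line. It depends only on $\Gamma$, and on $x$ when an element $x$ has been fixed.

The first estimate says that, away from $\Ecal$, even the unnormalized trace is small on average.

\begin{proposition}[expected traces]\label{prop:traces}
Let $\n$ be a typical type in degree $N$.
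\begin{enumerate}[1.]
\item If $L\ge1$ and $z\in\C[\Gamma]$ is supported on $B_L\setminus\Ecal$, then
\[
|\E_{N,\n}\Tr\pi_N(z)|\le CL^{10(\mu+1)}N^{-1/\mu}\norm z_*.
\]
\item For each $\gamma\ne1$, we have $\E_{N,\n}\fix\phi_N(\gamma)=O_\gamma(\sqrt N)$.
\end{enumerate}
\end{proposition}

The second involves no randomness. It bounds the total mass that $h(x)$ puts on $\Ecal$ in terms of the regular representation alone.

\begin{proposition}[exceptional mass]\label{prop:mass}
Let $x\in\C[\Gamma]$ be self-adjoint with $\norm{\lambda(x)}=1$. For every real polynomial $h$ of degree at most $q$, where $q\ge1$,
\[
\sum_{\gamma\in\Ecal}|h(x)(\gamma)|\le Cq^{16}\norm h_{[-1,1]}.
\]
\end{proposition}

Together they allow us to delete the exceptional terms of $h(x)$. As a result, no Taylor coefficient has to be computed or extended to a distribution.

\subsubsection*{Origin of the ideas}
The use of rationality, interpolation and Markov's inequality is taken from \cite{CGTV}. We apply it with the orbit densities $n_H/N$ as extra variables. Interpolation in several parameters also appears in Aaronson's work on query complexity \cite{Aar}, and Bowen \cite{Bow} has applied the polynomial method to permutations with prescribed color statistics in fixed proportions.

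Counting fixed points through quotients of a cycle goes back to Nica \cite{Nic} and Linial and Puder \cite{LP}. Lemma~\ref{lem:diagrams} is an elementary counterpart of the discovery in \cite{PZ} that the leading term comes from the cyclic and infinite dihedral subgroups containing $\gamma$. The same subgroups drive \cite[Section 6]{BJ}.

Cutting a word into repeated pieces and summing their squares is Friedman's device \cite[Lemma 2.4]{Fri03}, used for positive coefficients in \cite{MPvH,BJ}. To make it work for arbitrary coefficients, we use the classical fact that the projection onto a branch of a tree commutes with the group up to finite rank (see \cite{JV}).

\subsection{Reader's guide}

Section~\ref{sec:deduction} derives both theorems from the three statements above. These are then proved independently of one another: Lemma~\ref{lem:typical} in Section~\ref{sec:orbits}, Proposition~\ref{prop:traces} in Section~\ref{sec:traces}, and Proposition~\ref{prop:mass} in Section~\ref{sec:mass}.

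\section{The two estimates imply strong convergence}\label{sec:deduction}

\begin{proposition}[master inequality]\label{prop:master}
Let $x\in\C[\Gamma]$ be self-adjoint with $\norm{\lambda(x)}=1$, and put $K=2\norm x_1\ge2$. For every typical type $\n$ and every real polynomial $h$ of degree at most $q$, where $q\ge1$,
\[
|\E_{N,\n}\Tr h(\pi_N(x))|\le Cq^A\big(N\norm h_{[-1,1]}+N^{-1/\mu}\norm h_{[-K,K]}\big).
\]
\end{proposition}

\begin{proof}
Write $h(x)=z'+z$, with $z'$ supported on $\Ecal$ and $z$ supported off $\Ecal$. By Proposition~\ref{prop:mass},
\[
|\Tr\pi_N(z')|\le N\norm{z'}_1\le Cq^{16}N\norm h_{[-1,1]}.
\]
The same proposition and the spectral theorem give
\[
\norm z_*\le\norm{h(x)}_*+\norm{z'}_1\le Cq^{16}\norm h_{[-K,K]}.
\]
Since $z$ is supported on a ball of radius $Cq$, Proposition~\ref{prop:traces} bounds the remaining term $\E_{N,\n}\Tr\pi_N(z)$ as required.
\end{proof}

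We apply this to a Bernstein polynomial. Hoeffding's inequality \cite{Hoe} states that a binomial variable $Z$ with parameters $(k,p)$ satisfies each of $Z\ge k(p+\delta)$ and $Z\le k(p-\delta)$ with probability at most $e^{-2k\delta^2}$, for any $\delta>0$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We may assume $x\ne0$. After rescaling and passing to $x^*x$, we may also assume that $x$ is self-adjoint with $\norm{\lambda(x)}=1$. Put $k=\lceil K^4\epsilon^{-2}\log N\rceil$ and
\[
h(\xi)=\sum_{k(1+\epsilon)/K^2\le j\le k}\binom kj\Big(\frac{\xi^2}{K^2}\Big)^j\Big(1-\frac{\xi^2}{K^2}\Big)^{k-j}.
\]
For $|\xi|\le K$ this is a binomial tail probability, so $0\le h(\xi)\le1$. Hoeffding's inequality with $\delta=\epsilon/K^2$ gives
\[
h(\xi)\le N^{-2}\ \text{ for }|\xi|\le1,\qquad h(\xi)\ge1-N^{-2}\ge\tfrac12\ \text{ for }1+\epsilon\le|\xi|\le K.
\]
Conditionally on a typical type $\n$, the event $\norm{\pi_N(x)}>1+\epsilon$ therefore has probability at most
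\[
2\,\E_{N,\n}\Tr h(\pi_N(x))\le Ck^A(N^{-1}+N^{-1/\mu}).
\]
Lemma~\ref{lem:typical} accounts for the other types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound remains. By Lemma~\ref{lem:typical} and the second part of Proposition~\ref{prop:traces}, $N^{-1}\fix\phi_N(\gamma)\to0$ in probability for $\gamma\ne1$. Hence $N^{-1}\Tr\pi_N(z)\to z(1)$ in probability for all $z\in\C[\Gamma]$. In particular, for each fixed $p$,
\[
\norm{\pi_N(x)}^{2p}\ge N^{-1}\Tr\pi_N((x^*x)^p)\to\langle\lambda(x^*x)^p\delta_1,\delta_1\rangle.
\]
The canonical trace on the reduced $C^*$-algebra is faithful, so the $2p$-th root of the limit tends to $\norm{\lambda(x)}$ as $p\to\infty$.
\end{proof}

\section{Orbits of a random action of a finite group}\label{sec:orbits}

Much finer information on orbit counts follows from \cite{Mul}, but a switching argument is enough for us. We write $(j)_k=j(j-1)\cdots(j-k+1)$.

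\begin{proof}[Proof of Lemma~\ref{lem:typical}]
The restrictions of $\phi_N$ to the factors are independent and uniform. Fix $G=G_i$ and $H\in\Hcal_i$, and put $k=|H|$. A $G$-set $\Omega$ of size $N$ is isomorphic to exactly $N!/|\Aut\Omega|$ actions on $[N]$. Moreover, $j$ copies of an orbit $o$ contribute the factor $j!\,|\Aut o|^j$ to $|\Aut\Omega|$.

Suppose that $\Omega$ has $j\ge k$ orbits isomorphic to $G/H$ and $f$ free orbits. Replace $k$ of the former by one new free orbit. The resulting $G$-set $\Omega'$ again has size $N$, it determines $\Omega$ up to isomorphism, and
\[
\frac{|\Aut\Omega'|}{|\Aut\Omega|}=\frac{(f+1)|G|}{(j)_k\,|\Aut(G/H)|^k}\le\frac N{(j)_k}.
\]
Summing over $\Omega$ gives
\[
\P[n_H=j]\le\frac N{(j)_k}\,\P[n_H=j-k].
\]
The factor is at most $2^{-k}$ once $j\ge j_0:=2N^{1/k}+k$. By induction, $\P[n_H=j]\le2^{j_0-j}$ for all $j$. Therefore $\P[n_H>3N^{1/k}]\le2^{k+1-N^{1/k}}=O(1/N)$.
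\end{proof}

\section{Expected traces for a fixed type}\label{sec:traces}

\subsection{Diagrams}

Let $w=g_1\cdots g_\ell$ be a core of length $\ell\ge2$, with $g_j\in G_{i(j)}$. Indices are read modulo $\ell$, so $i(j)\ne i(j+1)$ for all $j$. A \emph{diagram} for $w$ consists of the following.
\begin{itemize}
\item A set $V=\{v_1,\dots,v_\ell\}$, where the $v_j$ need not be distinct. We let $V_i$ be the set of all $v_{j-1}$ and $v_j$ with $i(j)=i$.
\item For each $i$, a $G_i$-set $O_i\supseteq V_i$ with $O_i=G_iV_i$, such that $g_jv_j=v_{j-1}$ holds in $O_{i(j)}$ for every $j$.
\end{itemize}
We identify two diagrams if there are a bijection between their sets $V$ and isomorphisms between their $G_i$-sets $O_i$, all respecting the labels $v_j$. Such maps are unique when they exist, and $w$ has finitely many diagrams.

A diagram has a bipartite graph $\Gcal$. Its vertices are the points of $V$ and the orbits of the various $O_i$, and each $v\in V_i$ is joined to its orbit in $O_i$. If $o_j$ denotes the orbit of $v_j$ in $O_{i(j)}$, then
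\[
v_0,\ o_1,\ v_1,\ o_2,\ \dots,\ o_\ell,\ v_\ell=v_0
\]
is a closed walk that visits every vertex and edge. So $\Gcal$ is connected, and its first Betti number is
\[
b=\sum_i|V_i|-|V|-\#\{\text{orbits}\}+1.
\]
Writing $H_o$ for a point stabilizer of the orbit $o$, we define the \emph{weight} of the diagram to be
\[
\omega=b+\sum_o\Big(1-\frac1{|H_o|}\Big).
\]
There is exactly one diagram in which the $v_j$ are distinct and the $o_j$ are distinct and free. We call it \emph{generic}. It has $b=\omega=1$.

\begin{lemma}\label{lem:diagrams}
Every diagram has $\omega\ge1$. If a non-generic diagram has $\omega=1$, then $w$ has one of the forms \eqref{eq:forms}.
\end{lemma}

\begin{proof}
The walk never turns back at $v_j$, because $o_j$ and $o_{j+1}$ belong to different factors. It turns back at $o_j$ only if $g_j$ fixes $v_j$, and then $o_j$ is not free. In particular, every leaf of $\Gcal$ is a non-free orbit and adds at least $1/2$ to $\omega$. A tree with an edge has at least two leaves, so $\omega\ge1$. Equality leaves two possibilities:
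\begin{enumerate}[(a)]
\item $b=1$ and all orbits are free, so that $\Gcal$ has no leaves and is a cycle;
\item $\Gcal$ is a path, its two ends have stabilizers of order $2$, and all other orbits are free.
\end{enumerate}
In both cases the walk turns back only at leaves. Also, $g_j$ is the only letter of $G_{i(j)}$ that takes $v_j$ to $v_{j-1}$ in $o_j$. So a step $(v_{j-1},o_j,v_j)$ determines its letter, and the reversed step carries the inverse letter.

In case (a), the walk goes $d\ge1$ times around the cycle, and $w=u^d$ is a reduced product. If $d=1$, the diagram is generic.

In case (b), let $o_k$ be an end of the path. Starting from $o_k$, the walk is the same forwards and backwards, so $g_{k+j}=g_{k-j}^{-1}$ for all $j$. Choose $1\le e\le\ell$ with $e\equiv2k-1\pmod\ell$, so that $g_j^{-1}=g_{e+1-j}$. Each of the words $g_1\cdots g_e$ and $g_{e+1}\cdots g_\ell$ then coincides with its own inverse letter by letter. Each is therefore a reduced product $ufu^{-1}$ with $|f|\le1$.
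\end{proof}

\subsection{An exact formula}

We use variables $t$ and $y=(y_H)_{H\in\Hcal}$, which stand for $1/N$ and $\n/N$. Give $t$ weight $1$ and $y_H$ weight $1-1/|H|$. The weight of a monomial is the sum of the weights of its factors. Put $\rho_k(t)=\prod_{0\le j<k}(1-jt)$, so that $(N)_k=N^k\rho_k(1/N)$.

\begin{lemma}\label{lem:formula}
Let $\gamma\in B_L$ have a core of length at least $2$. There is a polynomial $P_\gamma(t,y)$ of degree at most $(m+4)L$ such that, for all $N\ge L$ and all types $\n$ in degree $N$,
\[
P_\gamma(1/N,\n/N)=\frac{\rho_L(1/N)^m}{N}\,\E_{N,\n}\Tr\pi_N(\gamma).
\]
All monomials of $P_\gamma$ have weight at least $1$. If $\gamma\notin\Ecal$, they all have weight greater than $1$.
\end{lemma}

\begin{proof}
The trace is invariant under conjugation, so we may replace $\gamma$ by its core $w$. A fixed point $v$ of $\phi_N(w)$ produces a diagram: take $v_\ell=v$, $v_{j-1}=g_jv_j$, and $O_i=G_iV_i\subseteq[N]$. The fixed points producing a given diagram are in bijection with the injections $\iota\colon V\to[N]$ for which every $\iota|_{V_i}$ extends to an equivariant injection $O_i\to[N]$.

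Given the type, the actions of the factors are independent, and that of $G_i$ is pulled back from a fixed $G_i$-set $\Omega_i$ along a uniformly random bijection $[N]\to\Omega_i$. An equivariant map on $O_i$ is determined by its values on $V_i$. Thus a given $\iota|_{V_i}$ extends with probability $J_i/(N)_{|V_i|}$, where $J_i$ is the number of equivariant injections $O_i\to\Omega_i$.

We count these injections one orbit at a time. An orbit $o$ of $O_i$ that comes after $k$ isomorphic ones contributes the factor $N\theta_o(1/N,\n/N)$, where
\[
\theta_o(t,y)=
\begin{cases}
|\Aut(G_i/H)|\,(y_H-kt)&\text{if }o\cong G_i/H\text{ with }H\in\Hcal_i,\\
1-\sum_{H\in\Hcal_i}[G_i:H]\,y_H-k|G_i|\,t&\text{if $o$ is free}.
\end{cases}
\]
If $\Omega_i$ has too few orbits of some kind, then one of these factors vanishes, as it should. There are $(N)_{|V|}$ choices for $\iota$. Collecting powers of $N$, we find that the required identity holds with
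\begin{equation}\label{eq:P}
P_\gamma=-t\rho_L(t)^m+\sum_{\text{diagrams}}t^b\,\rho_{|V|}(t)\prod_{i=1}^m\frac{\rho_L(t)}{\rho_{|V_i|}(t)}\prod_o\theta_o(t,y).
\end{equation}
A diagram has at most $L$ points, at most $L$ orbits, and $b\le2L$. So \eqref{eq:P} is a polynomial of degree at most $(m+4)L$.

All monomials in the term of a diagram have weight at least $\omega$. The term of the generic diagram is $t$ times a polynomial with constant term $1$, and its monomial $t$ cancels against $-t\rho_L(t)^m$. Lemma~\ref{lem:diagrams} now gives both claims about weights.
\end{proof}

\subsection{Interpolation}

Markov's inequality \cite[Section 5.1]{BE} states that a real polynomial $p$ of degree at most $D$ satisfies
\begin{equation}\label{eq:markov}
\norm{p'}_I\le\frac{2D^2}{|I|}\norm p_I
\end{equation}
on any compact interval $I$. It extends to complex coefficients by taking real parts of unimodular multiples. Together with the mean value theorem, it shows that
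\begin{equation}\label{eq:grid}
\norm p_I\le2\norm p_S\quad\text{if every point of $I$ is within $|I|/(4D^2)$ of the set $S\subseteq I$}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:traces}]
For the first part, assume $\norm z_*=1$ and put
\[
P=\sum_\gamma z(\gamma)P_\gamma,\qquad D=\mu(m+4)L,\qquad M=4\mu(|\Hcal|+1)D^2\le CL^2.
\]
If $N\le M^{4\mu}$, then $|\Tr\pi_N(z)|\le N\le M^{4(\mu+1)}N^{-1/\mu}$ and we are done. Suppose then that $N>M^{4\mu}$.

\smallskip\noindent\emph{Step 1: $P$ is bounded on a box.}
Take integers $j\ge M$ and $0\le k_H\le M$, and set $N'=jM^3$ and $n'_H=jMk_H$. These are multiples of $\mu$, and
\[
\sum_{H\in\Hcal_i}[G_i:H]\,n'_H\le\mu|\Hcal|\,jM^2\le N'.
\]
By \eqref{eq:type}, $\n'$ is a type in degree $N'$. Since $|\Tr\pi_{N'}(z)|\le N'$, Lemma~\ref{lem:formula} gives $|P|\le1$ at every point
\[
t=\frac1{jM^3},\qquad y_H=\frac{k_H}{M^2}.
\]
These points form a product grid in the box $[0,M^{-4}]\times[0,M^{-1}]^{\Hcal}$. In each coordinate, the gaps are at most $1/M$ times the side length. Applying \eqref{eq:grid} to one variable at a time, we get $|P|\le2^{|\Hcal|+1}$ on the whole box.

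\smallskip\noindent\emph{Step 2: $P$ is small at a typical type.}
Put $c_H=n_HN^{-1/|H|}\in[0,3]$ and consider the polynomial
\[
p(s)=P\big(s^\mu,\ (c_Hs^{\mu-\mu/|H|})_{H\in\Hcal}\big).
\]
It has degree at most $D$, and $p(N^{-1/\mu})=P(1/N,\n/N)$. For $s\in I=[0,M^{-4}]$ the argument of $P$ stays in the box, so $\norm p_I\le C$.

Every monomial of $P$ has weight greater than $1$, because $z$ vanishes on $\Ecal$. Hence $p$ is divisible by $s^{\mu+1}$. Taylor's theorem and $\mu+1$ applications of \eqref{eq:markov} give
\[
|p(s)|\le C(M^5s)^{\mu+1}\qquad(s\in I).
\]
Take $s=N^{-1/\mu}\in I$. As $\rho_L(1/N)^m\ge1-mL^2/N\ge1/2$, we conclude that
\[
|\E_{N,\n}\Tr\pi_N(z)|\le2N\,|p(N^{-1/\mu})|\le CM^{5(\mu+1)}N^{-1/\mu}.
\]
This proves the first part.

\smallskip
For the second part, suppose first that the core of $\gamma$ is a letter of $G_i$. This letter fixes points only in non-free orbits, and these contain $O(\sqrt N)$ points in total. Otherwise Lemma~\ref{lem:formula} applies with $L=|\gamma|$. At a typical type, each monomial of weight at least $1$ is $O_\gamma(1/N)$, so $\E_{N,\n}\fix\phi_N(\gamma)=O_\gamma(1)$.
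\end{proof}

\begin{remark}\label{rem:sixth}
A monomial of weight greater than $1$ has weight at least $\frac12+\frac23=\frac76$. So $p$ is in fact divisible by $s^{\lceil7\mu/6\rceil}$. Using this exponent in place of $\mu+1$ gives Theorem~\ref{thm:tail} with $N^{-1/6}$ in place of $N^{-1/\mu}$ and a larger value of $A$.
\end{remark}

\section{Mass of the exceptional elements}\label{sec:mass}

Fix a self-adjoint $x\in\C[\Gamma]$ supported on $B_r$, where $r\ge1$, and suppose that $X=\lambda(x)$ has norm $1$.

\subsection{A majorant}

Let $U_n$ be the Chebyshev polynomials of the second kind, defined by
\[
\sum_{n\ge0}U_n(\xi)\zeta^n=(1-2\xi\zeta+\zeta^2)^{-1}.
\]
They satisfy $\norm{U_n}_{[-1,1]}=n+1$, and they are orthonormal for the semicircle probability measure on $[-1,1]$. If $h$ has degree at most $q$, its coefficients in this basis are thus at most $\norm h_{[-1,1]}$ in absolute value, and
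\begin{equation}\label{eq:majorant}
|h(x)(\gamma)|\le\norm h_{[-1,1]}\,F(\gamma),\qquad\text{where}\quad F(\gamma)=\sum_{n=0}^q|U_n(x)(\gamma)|.
\end{equation}
The function $F$ is supported on $B_{qr}$, and it satisfies $F(1)\ge1$ and $F(\gamma^{-1})=F(\gamma)$. Since $\norm{U_n(x)}_2=\norm{U_n(X)\delta_1}\le n+1$, we also have $\norm F_2\le(q+1)^2$. To absorb changes at the ends of a word, put
\[
F_R(\gamma)=\max_{\alpha,\beta\in B_R}F(\alpha\gamma\beta).
\]
This increases with $R$, is invariant under $\gamma\mapsto\gamma^{-1}$, and satisfies $\norm{F_R}_2\le|B_R|(q+1)^2$.

\subsection{Cutting a reduced word}

We will use twice that multiplying a word of length greater than $R$ on the left by an element of $B_R$ does not change its last letter. The same holds for multiplication on the right and the first letter.

\begin{lemma}\label{lem:cut}
For every $R\ge r$ and every reduced product $ab$,
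\[
F_R(ab)\le2|B_r|^2\,F_{2R}(a)\,F_{2R}(b).
\]
\end{lemma}

\begin{proof}
We first show that, for any reduced product $ab$ with $a,b\ne1$,
\begin{equation}\label{eq:cut}
F(ab)\le2\sum_{\alpha,\beta\in B_r}F(a\alpha^{-1})\,F(\beta b).
\end{equation}
Let $T\subset\Gamma$ be the set of words whose last letter lies in the same factor as that of $a$, and let $\Pi$ be the orthogonal projection onto $\ell^2(T)$. For $z\in\C[\Gamma]$, the matrix of $\lambda(z)$ has $(\alpha,\beta)$ entry $z(\alpha\beta^{-1})$, so the commutator $[\Pi,\lambda(z)]$ has $(\alpha,\beta)$ entry
\[
(\1_T(\alpha)-\1_T(\beta))\,z(\alpha\beta^{-1}).
\]
For $z=x$, this entry is at most $1$ in absolute value. It vanishes unless $\alpha,\beta\in B_r$, because otherwise $\alpha\beta^{-1}\in B_r$ forces $\alpha$ and $\beta$ to have the same last letter.

The formal power series $Y=(1-2\zeta X+\zeta^2)^{-1}$ satisfies $[\Pi,Y]=2\zeta\,Y[\Pi,X]Y$. Comparing coefficients,
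\[
[\Pi,U_n(X)]=2\sum_{j+k=n-1}U_j(X)\,[\Pi,X]\,U_k(X).
\]
Since $a\in T$ and $b^{-1}\notin T$, the $(a,b^{-1})$ entry of the left side is $U_n(x)(ab)$. Hence
\[
|U_n(x)(ab)|\le2\sum_{j+k=n-1}\ \sum_{\alpha,\beta\in B_r}|U_j(x)(a\alpha^{-1})|\,|U_k(x)(\beta b)|,
\]
and summing over $n\le q$ gives \eqref{eq:cut}.

We turn to the statement itself. If $|a|,|b|>R$, then $(\alpha a)(b\beta)$ is a reduced product of two nontrivial elements for all $\alpha,\beta\in B_R$. So \eqref{eq:cut} gives $F_R(ab)\le2|B_r|^2F_R(a)F_R(b)$. If $|a|\le R$, then $F_R(ab)\le F_{2R}(b)$, while $F_{2R}(a)\ge F(1)\ge1$. The case $|b|\le R$ is symmetric.
\end{proof}

\subsection{Summing over exceptional elements}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
By \eqref{eq:majorant}, it suffices to show that $\sum_{\gamma\in\Ecal}F(\gamma)\le Cq^{16}$. Let $\gamma\in\Ecal\cap B_{qr}$. Applying Lemma~\ref{lem:cut} twice to \eqref{eq:core}, we get
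\[
F(\gamma)\le C\,F_{4r}(a)^2\,F_{4r+1}(w).
\]
Now cut the core $w$, either as $u\cdot u\cdot u^{d-2}$ or into the six pieces displayed in \eqref{eq:forms}. This takes at most five more applications of the lemma. With $\Phi=F_{32(4r+1)}$, we obtain in the two cases
\begin{align*}
F(\gamma)&\le C\,\Phi(a)^2\,\Phi(u)^2\,\Phi(u^{d-2}),\\
F(\gamma)&\le C\,\Phi(a)^2\,\Phi(u_1)^2\,\Phi(u_2)^2\,\Phi(f_1)\,\Phi(f_2).
\end{align*}
The element $\gamma$ is determined by $(a,c,u,d)$ in the first case, and by $(a,c,u_1,u_2,f_1,f_2)$ in the second. There are at most $qr$ choices for $d$, and at most $|B_1|$ for each of $c,f_1,f_2$. Bound each unsquared factor by $\norm\Phi_2$, and sum each squared factor over all of $\Gamma$. Since $\norm\Phi_2\le Cq^2$, this yields
\[
\sum_{\gamma\in\Ecal}F(\gamma)\le C\big(q\norm\Phi_2^5+\norm\Phi_2^8\big)\le Cq^{16}.\qedhere
\]
\end{proof}

\end{document}
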